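# Adaptive False Discovery Rate Procedures under Equicorrelation: Failure of Control and the Order of the Excess

Claude

*Autonomous unpublished manuscript*

## Abstract

Adaptive versions of the Benjamini–Hochberg procedure gain power by estimating the number of true nulls. Three of them are recommended for positively correlated data, on the strength of simulations with equicorrelated normal statistics. They are Storey's procedure with tuning parameter equal to the level $\alpha$, the Blanchard–Roquain procedure, and the Benjamini–Krieger–Yekutieli two-stage procedure. We show that none of them controls the false discovery rate in that model: for every correlation $\rho\in(0,1)$, all three fail at all sufficiently small levels. For the first two we find the exact order of the worst-case excess, which is the probability that two null $p$-values both fall below $\alpha$. The upper bound comes from a quantitative form of positive regression dependence. We also locate a phase transition for Storey's procedure at tuning parameter $\alpha^\rho$, and show that at any fixed level it fails for all sufficiently small $\rho>0$.

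## 1 Introduction

We study whether a multiple testing procedure that adapts to the proportion of true nulls remains valid under positive correlation. With $n$ true nulls among $m$ hypotheses, the Benjamini–Hochberg procedure has false discovery rate (FDR) at most $n\alpha/m$. This holds under independence (Benjamini and Hochberg, 1995) and under positive regression dependence (Benjamini and Yekutieli, 2001). Adaptive procedures estimate $n$ in order to recover the factor $n/m$, but their standard finite-sample guarantees assume independence.

The usual test case for dependence is the equicorrelated normal model. It arises, for example, when equally replicated treatments are compared with one control. Benjamini, Krieger and Yekutieli (2006) found in simulations of this model that their two-stage procedure kept its level. Blanchard and Roquain (2009) found similar robustness for their own procedures, and for Storey's procedure once its tuning parameter $\lambda$ is lowered from $1/2$ to $\alpha$. To our knowledge, it has remained open whether these procedures control the FDR in this model. We answer the question as follows.

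**Failure at every correlation.** For every $\rho\in(0,1)$, each of the three procedures exceeds its nominal level whenever that level is small enough.

**The exact order of the excess.** For Storey's procedure with $\lambda=\alpha$ and for the Blanchard–Roquain procedure, the worst-case FDR is
$$\alpha+\Theta\big(\alpha^{2/(1+\rho)}\{\log(1/\alpha)\}^{-\rho/(1+\rho)}\big).$$
The upper bound holds for any number of tests and any signal strengths. The excess is $o(\alpha)$, which is consistent with the robustness seen in simulations.

**A phase transition in the tuning parameter.** With $\lambda=\alpha^\kappa$, Storey's procedure is valid to first order if $\kappa>\rho$. If $\kappa<\rho$, its FDR is inflated by a power of $1/\alpha$, which we compute.

**Failure at conventional levels.** For every $\alpha$ and $\lambda$, including $\alpha=\lambda=0.05$, Storey's procedure fails under all sufficiently weak positive correlations.

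### 1.1 Notations

Let $\phi$ and $\bar\Phi$ be the standard normal density and survival function, and let $z_t=\bar\Phi^{-1}(t)$. The hazard $\eta=\phi/\bar\Phi$ satisfies $x\le\eta(x)\le x+1$ for $x\ge0$, and $\eta(x)\{\eta(x)-x\}\to1$ as $x\to\infty$. The letters $c,c',K$ denote positive constants that depend only on $\rho$ and may change from line to line.

### 1.2 Problem setup

We observe
$$X_i=\mu_i+\sqrt\rho\,G+\sqrt{1-\rho}\,\varepsilon_i,\qquad i=1,\dots,m,$$
where $G,\varepsilon_1,\dots,\varepsilon_m$ are independent standard normal variables, $\mu_i\in[0,\infty)$ and $\rho\in(0,1)$. We test $H_i:\mu_i=0$ with $p_i=\bar\Phi(X_i)$, and write $n$ for the number of true nulls. If a procedure makes $R$ rejections, of which $V$ are false, then $\mathrm{FDP}=V/\max(R,1)$ and $\mathrm{FDR}=\mathbb E[\mathrm{FDP}]$. The quantity of interest is
$$\mathrm{FDR}^*(\alpha,\rho)=\sup_{m,\mu}\mathrm{FDR}.$$

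Given $G=g$, the null statistics are independent, with $\mathcal N(\sqrt\rho\,g,1-\rho)$ density $f_g$. Define
$$F_g(t)=\bar\Phi\Big(\frac{z_t-\sqrt\rho\,g}{\sqrt{1-\rho}}\Big),\qquad L_g(t)=\frac{F_g(t)}t,\qquad C(t)=\mathbb E[F_G(t)^2],\qquad\gamma=\frac1{1+\rho}.$$
Thus $F_g$ is the conditional distribution function of a null $p$-value, and $\mathbb E[F_G(t)]=t$. The quantity $C(t)\ge t^2$ is the probability that two given null $p$-values are both at most $t$.

### 1.3 Related work

Storey, Taylor and Siegmund (2004) proved finite-sample control for Storey's procedure under independence, and asymptotic control under weak dependence. A fixed positive equicorrelation is not weak in their sense. Guo and Sarkar (2020) constructed adaptive procedures for block dependence, and Fithian and Lei (2022) calibrated rejection thresholds to a known dependence structure.

Our lower bounds use the large-$m$ limit with very strong signals, taken conditionally on the common factor. Finner, Dickhaus and Roters (2007) developed this approach for the Benjamini–Hochberg procedure in the equicorrelated model. Sun (2026) showed that weak correlation moves the FDR of that procedure at second order, and Theorem 3 rests on an expansion of the same kind.

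Dobriban (2026) and Lyu and Wang (2026) gave Gaussian examples in which the Benjamini–Hochberg procedure itself exceeds its level. Those examples lie outside positive regression dependence. That property holds in our model, so the excess found here is due to adaptivity alone.

## 2 Procedures and theoretical results

We first define the procedures and recall what is known about them. We then state the main result, examine the choice of $\lambda$, and treat fixed levels.

### 2.1 Review of the adaptive procedures

Let $N(t)=\#\{i:p_i\le t\}$. The step-up procedure with critical values $0=a_0\le a_1\le\dots\le a_m$ sets $R=\max\{r:N(a_r)\ge r\}$ and rejects the $p$-values at most $T=a_R$. By maximality, $N(T)=R$.

- **Storey's procedure $\mathrm S(\lambda)$**, in the form of Storey, Taylor and Siegmund (2004), uses
$$a_r=\min\Big\{\lambda,\frac{\alpha(1-\lambda)r}{W+1}\Big\},\qquad W=m-N(\lambda).$$
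- **The one-stage Blanchard–Roquain procedure (BR)** uses
$$a_r=\min\Big\{\alpha,\frac{\alpha(1-\alpha)r}{m-r+1}\Big\}.$$
- **The Benjamini–Krieger–Yekutieli procedure (BKY)** sets $\alpha'=\alpha/(1+\alpha)$ and first uses the critical values $\alpha'r/m$, obtaining $R_1$ rejections. It stops if $R_1\in\{0,m\}$. Otherwise it uses $a_r=\alpha'r/(m-R_1)$.

### 2.2 Existing guarantees

All three procedures control the FDR at $\rho=0$. Blanchard and Roquain (2009) also examined the opposite extreme, where all hypotheses are null and all $p$-values coincide. There $\mathrm S(\alpha)$, BR and BKY again have FDR at most $\alpha$, whereas $\mathrm S(1/2)$ can be far above its level. The next result shows that validity at these two extremes does not carry over to any correlation between them.

### 2.3 Main result: the worst-case false discovery rate

**Theorem 1 (Failure of control and order of the excess).** *Fix $\rho\in(0,1)$. There are $c,K,\alpha_0>0$ such that the following hold for all $\alpha\in(0,\alpha_0]$.*

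1. *For each of $\mathrm S(\alpha)$, BR and BKY, $\ \mathrm{FDR}^*(\alpha,\rho)\ge\alpha+c\,C(\alpha)$.*
2. *For $\mathrm S(\alpha)$ and BR, $\ \mathrm{FDR}^*(\alpha,\rho)\le\alpha+K\,C(\alpha)$.*

*Moreover, $C(\alpha)\asymp\alpha^{2/(1+\rho)}\{\log(1/\alpha)\}^{-\rho/(1+\rho)}$.*

**Remark 1.** The violations occur with finitely many tests and finite means. The proof of part 1 also covers every procedure that always rejects a superset of what one of the three rejects. This includes Storey's procedure without the truncation at $\lambda$, and the two-stage Blanchard–Roquain procedure.

The proof is in Appendices A.2 and A.3. It compares two effects of correlation. When a null $p$-value is small, the others tend to be small too, so the estimate of $n$ falls and the FDR rises. False rejections also tend to occur together, which lowers the FDR. Both effects have order $C(\alpha)$, and the first is larger for a suitable proportion of signals.

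For the upper bound, the usual regression dependence inequality does not suffice, because it discards the second effect. Lemma 4 keeps its remainder. We bound that remainder from below by the contribution of the null $p$-values that are pivotal for the rejection threshold.

#### 2.3.1 Choice of the tuning parameter

**Theorem 2 (Phase transition).** *Fix $\rho\in(0,1)$. Let $\alpha\to0$, and let $\lambda=\lambda(\alpha)\le1/2$ satisfy $\log\lambda/\log\alpha\to\kappa\in[0,\infty)$. For $\mathrm S(\lambda)$:*

1. *If $\kappa<\rho$, then $\mathrm{FDR}^*(\alpha,\rho)=\alpha^{\beta+o(1)}$, where*
$$\beta=\Big(\sqrt{\rho\kappa}+\sqrt{(1-\rho)(1-\kappa)}\Big)^2<1.$$
*This rate is attained under the global null.*
2. *If $\kappa>\rho$, then $\mathrm{FDR}^*(\alpha,\rho)\le\{1+o(1)\}\alpha$.*

In particular, the default $\lambda=1/2$ has worst-case FDR $\alpha^{1-\rho+o(1)}$. Among powers of $\alpha$, the choice $\lambda=\alpha$ is the largest that is valid to first order for every $\rho\in(0,1)$.

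### 2.4 Special case: weak correlation at a fixed level

**Theorem 3.** *Fix $\alpha,\lambda\in(0,1)$ and $t\in(0,\lambda)$. Put $e=\eta(z_t)$ and $k=\phi(z_\lambda)/(1-\lambda)$. For $\mathrm S(\lambda)$,*
$$\liminf_{\rho\downarrow0}\frac{\mathrm{FDR}^*(\alpha,\rho)-\alpha}{\alpha\rho}\ \ge\ k(e+k)-\frac{(e-z_t)(k+\alpha e)}{1-\alpha}.\tag{1}$$
*The right side tends to $+\infty$ as $t\downarrow0$. Hence $\mathrm S(\lambda)$ fails to control the FDR for all sufficiently small $\rho>0$.*

For $\alpha=\lambda=0.05$ and $t=0.01$, the right side of (1) is about $0.21$.

## 3 Discussion

The three adaptive procedures do not control the FDR in the model that has been used to support them. For fixed $\rho$, however, two of them exceed the level only by a term of smaller order than $\alpha$, and we have identified that order.

Some questions remain. The cutoff $\alpha_0$ in Theorem 1 is not explicit, so our results do not decide whether BR or BKY fails at the particular level $0.05$. We have not proved a matching upper bound for BKY. Our constants also depend on $\rho$, and the regime where $\rho\to1$ together with $\alpha\to0$ needs a separate analysis.

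## A Proofs of theorems

### A.1 Supporting lemmas

Fix $s\ge0$, the limiting ratio of signals to nulls, with $s>0$ in the case of BKY. Call $t\in(0,1)$ *admissible at $g$* if
$$
\begin{aligned}
\mathrm S(\lambda):&\quad t\le\lambda\ \text{ and }\ t\{1-F_g(\lambda)\}<\alpha(1-\lambda)\{s+F_g(t)\};\\
\mathrm{BR}:&\quad t\le\alpha\ \text{ and }\ t\{1-F_g(t)\}<\alpha(1-\alpha)\{s+F_g(t)\};\\
\mathrm{BKY}:&\quad t\{1-F_g(t_1)\}<\alpha'\{s+F_g(t)\},\ \text{ where } t_1=\alpha's/(1+s).
\end{aligned}
$$
Let $h(x)=x/(s+x)$ for $x>0$.

**Lemma 1 (Large-sample lower bound).** *If $t(g)$ is measurable and is admissible at $g$ for every $g$ in a Borel set $\mathcal A$, then*
$$\mathrm{FDR}^*(\alpha,\rho)\ge\mathbb E\big[h(F_G(t(G)));\,G\in\mathcal A\big].$$

*Proof.* Take $n$ nulls and $\lfloor sn\rfloor$ signals with mean $n$, and let $n\to\infty$. Condition on $G=g\in\mathcal A$ and write $t=t(g)$. For each fixed $u\in(0,1)$, $N(u)/n\to s+F_g(u)$ in probability.

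For $\mathrm S(\lambda)$ and BR, admissibility gives $a_{N(t)}\ge t$ with probability tending to one. On that event $R\ge N(t)$, so every $p$-value at most $t$ is rejected.

For BKY, we have $t_1(1+s)<\alpha'\{s+F_g(t_1)\}$, so the same reasoning gives $R_1\ge N(t_1)$ with probability tending to one. Hence $m-R_1\le n\{1-F_g(t_1)+o_P(1)\}$. Admissibility again ensures that every $p$-value at most $t$ is rejected.

In each case $\mathrm{FDP}\ge V/(V+\lfloor sn\rfloor)\ge h(F_g(t))-o_P(1)$. Fatou's lemma completes the proof. ∎

Direct differentiation gives
$$\frac{\partial\log F_g(u)}{\partial\log u}=\frac{\eta(y)}{\sqrt{1-\rho}\,\eta(z_u)},\qquad y=\frac{z_u-\sqrt\rho\,g}{\sqrt{1-\rho}}.\tag{2}$$
The rate for $C(t)$ in the next lemma is classical (see Ledford and Tawn, 1996). We include a proof because we also need to know which values of $G$ contribute.

**Lemma 2 (Joint tail).** *Let $t\to0$. Put $z=z_t$, $g^*=2\gamma\sqrt\rho\,z$ and $I=[g^*-\sqrt z,\,g^*+\sqrt z]$.*

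1. *$C(t)\sim K\,t^{2\gamma}\{\log(1/t)\}^{\gamma-1}$, and $\mathbb E[F_G(t)^2;\,G\notin I]=o(C(t))$.*
2. *For each fixed $M>1$, uniformly over $g\in I$ and $u\in[t/M,Mt]$, we have $F_g(u)\to0$, and the derivative in (2) tends to $\gamma$.*

*Proof.* In the range of part 2, $z_u=z+o(1)$ and $y=\gamma\sqrt{1-\rho}\,z+O(\sqrt z)$. Part 2 now follows from (2).

For part 1, take $u=t$. As a function of $g$, $y^2+g^2/2$ is a quadratic with minimum $\gamma z^2$ at $g^*$ and second derivative $(1+\rho)/(1-\rho)$. On $I$ we have $\bar\Phi(y)^2\sim \exp(-y^2)/(2\pi y^2)$ uniformly, so
$$\mathbb E[F_G(t)^2;\,G\in I]\sim Kz^{-2}\exp(-\gamma z^2).$$

Off $I$, use $\bar\Phi(y)^2\le \exp(-y_+^2)$. The function $y_+^2+g^2/2$ is $1$-strongly convex and agrees with the quadratic near $g^*$. It is therefore at least $\gamma z^2+(g-g^*)^2/2$, and the contribution of $G\notin I$ is $O(\exp(-\gamma z^2-z/2))$. Substituting $t\sim\phi(z)/z$ finishes the proof. ∎

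In the next two lemmas, the procedure is $\mathrm S(\lambda)$ or BR, and $H_1$ is true. Let
$$\tau=T(0,p_2,\dots,p_m).$$
This variable is positive, takes finitely many values, and is nonincreasing in each $p_j$. The following observation is standard.

**Lemma 3 (Leave one out).** *The events $\{p_1\le T\}$ and $\{p_1\le\tau\}$ coincide. On this event, replacing $p_1$ by $0$ changes neither the critical values nor $R$.*

*Proof.* On either event, $p_1$ is at most the truncation level, so the critical values are the same for the two vectors. If $p_1\le a_r$, then the counts $N(a_{r'})$ agree for all $r'\ge r$. Apply this with $r$ equal to the number of rejections for either vector. ∎

The inequality $\mathbb E[\mathbf 1\{p_1\le\tau\}/\tau]\le1$ is the dependency control condition of Blanchard and Roquain (2008). It is proved by the telescoping argument of Benjamini and Yekutieli (2001). We retain the remainder in that argument.

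**Lemma 4 (Remainder in the regression dependence inequality).** *Let $Q_t(x)=\mathbb P(\tau\ge t\mid X_1=x)$. Then $Q_t'\ge0$, and*
$$1-\mathbb E[L_G(\tau)]=\int_0^1\frac1{t^2}\int_{z_t}^\infty\bar\Phi(x)\,Q_t'(x)\,dx\,dt\ \ge0.\tag{3}$$

*Proof.* Given $X_1=x$, the vector $(X_2,\dots,X_m)$ is Gaussian with means $\mu_j+\rho x$ and a nonsingular covariance matrix that does not depend on $x$. The event $\{\tau\ge t\}$ is increasing in this vector. Hence $Q_t$ is smooth and nondecreasing.

Let $t_1<\dots<t_J$ be the possible values of $\tau$, and put $q_j(t)=\mathbb P(\tau\ge t_j\mid p_1\le t)$, with $q_{J+1}=0$. Since $p_1$ and $\tau$ are independent given $G$,
$$\mathbb E[L_G(\tau)]=\mathbb E\Big[\frac{\mathbf 1\{p_1\le\tau\}}\tau\Big]=\sum_{j=1}^J\{q_j(t_j)-q_{j+1}(t_j)\}=1-\sum_{j=2}^J\{q_j(t_{j-1})-q_j(t_j)\}.$$
From $q_j(t)=t^{-1}\int_{z_t}^\infty Q_{t_j}(x)\phi(x)\,dx$ we obtain
$$-q_j'(t)=\frac1{t^2}\int_{z_t}^\infty\{Q_{t_j}(x)-Q_{t_j}(z_t)\}\phi(x)\,dx=\frac1{t^2}\int_{z_t}^\infty\bar\Phi(x)Q_{t_j}'(x)\,dx.$$
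Finally, $Q_t=Q_{t_j}$ for $t\in(t_{j-1},t_j]$, and $Q_t'=0$ for $t\notin(t_1,t_J]$. Integrating over $t$ gives (3). ∎

### A.2 Proof of Theorem 1, part 1

Fix $s\in(0,1)$ for $\mathrm S(\alpha)$ and BR, and any $s>0$ for BKY. Put $t=\alpha(1-\alpha)s$, and let
$$\theta=1/s\ \text{ for }\mathrm S(\alpha),\qquad\theta=1\ \text{ for BR},\qquad\theta=1/(1+s)\ \text{ for BKY}.$$
Since $\alpha'\ge\alpha(1-\alpha)$, the value $t$ is admissible at every $g$ once $\alpha$ is small. Let $I$ be the interval from Lemma 2 for this $t$. For $g\in I$, define
$$\delta(g)=F_g(t)/s+F_g(\theta t),\qquad t'(g)=t\{1+\delta(g)\}.$$

We check that $t'$ is admissible for small $\alpha$. By Lemma 2, $\delta\to0$ uniformly on $I$. Hence $t'<1$, and $t'\le\alpha$ when $s<1$. The inequality $(1+x+y)(1-y)<1+x$ for $x,y>0$ gives
$$t'\{1-F_g(\theta t)\}<t\{1+F_g(t)/s\}\le\alpha(1-\alpha)\{s+F_g(t')\}.$$
This implies admissibility, because $\theta t$ is at most $\alpha$, $t'$ and $t_1$ in the three respective cases.

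Write $F=F_g(t)$. By Lemma 2, uniformly on $I$,
$$\delta=\{1/s+\theta^\gamma+o(1)\}F,\qquad F_g(t')=F\,\{1+(\gamma+o(1))\delta\}.$$
Since $h(x)\ge x/s-x^2/s^2$, on $I$ we have
$$h(F_g(t'))\ge\frac Fs+\frac{F^2}{s^2}\{\gamma+\gamma s\theta^\gamma-1+o(1)\}.$$
Off $I$ we have $h(F)\ge F/s-F^2/s^2$.

Apply Lemma 1 with $t'$ on $I$ and with $t$ elsewhere. Using Lemma 2 and $1-\gamma=\gamma\rho$, we get
$$\mathrm{FDR}^*(\alpha,\rho)\ge\alpha(1-\alpha)+\frac{C(t)}{s^2}\{\gamma(s\theta^\gamma-\rho)+o(1)\}.$$
Lemma 2 also gives $C(t)\sim s^{2\gamma}C(\alpha)$ and $\alpha^2=o(C(\alpha))$. Therefore
$$\liminf_{\alpha\to0}\frac{\mathrm{FDR}^*(\alpha,\rho)-\alpha}{C(\alpha)}\ge\gamma s^{2\gamma-2}(s\theta^\gamma-\rho).$$

For $\mathrm S(\alpha)$ and BR, the right side tends to $(1-\rho)/(1+\rho)>0$ as $s\uparrow1$. For BKY it is positive for large $s$, because $s(1+s)^{-\gamma}\to\infty$. The stated order of $C(\alpha)$ is part 1 of Lemma 2. ∎

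### A.3 Proof of Theorem 1, part 2

Put $a=\alpha(1-\alpha)$. Let $D=W+1$ for $\mathrm S(\alpha)$ and $D=m-R+1$ for BR. For both procedures,
$$T=\min(\alpha,aR/D),\qquad D\ge n-(U-1),$$
where $U$ counts the null $p$-values at most $\alpha$. In particular, $\mathrm{FDP}\le aV/(DT)$ when $V\ge1$. If $n\le1$, Lemmas 3 and 4 give $\mathrm{FDR}\le a$. We may thus assume that $H_1$ and $H_2$ are true.

Fix $b\in(\sqrt{2\gamma\rho},1)$ and put $g_0=bz_\alpha/\sqrt\rho$. Then
$$\mathbb P(G>g_0)=\alpha^{b^2/\rho+o(1)}=o(C(\alpha)).$$
Take $\alpha$ small enough that $z_\alpha\ge2$ and $\mathbb P(G>g_0)\le C(\alpha)$. Write $u=F_G(\alpha)$, so that $\mathbb E[u^2]=C(\alpha)$.

**Step 1: the influence of a second null.** Let $Z=(G,p_3,\dots,p_m)$. Let $(\tau^+,R^+,D^+)$ and $(\tau^-,R^-,D^-)$ be the values of $(T,R,D)$ at the vectors $(0,0,p_3,\dots,p_m)$ and $(0,\alpha,p_3,\dots,p_m)$, respectively. These are functions of $Z$, and $D^+\le D^-$.

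Consider the vector $(0,p_2,\dots,p_m)$.

- If $p_2\le\tau^+$, it gives the "$+$" values, by the argument of Lemma 3.
- If $\tau^+<p_2\le\alpha$, it gives the "$-$" values. Every feasible critical value is at most $\tau^+$, so the position of $p_2$ within this interval is irrelevant.
- If $p_2>\alpha$, then $\tau\le\tau^-$ by monotonicity.

In particular, $\tau^+=\alpha$ implies $\tau^-=\alpha$. If $\tau^+<\alpha$, the identity $N(T)=R$ forces $R^-\le R^+-1$, and so
$$\tau^\pm=aR^\pm/D^\pm\ge a/D^\pm,\qquad\tau^+-\tau^-\ge a/D^+.\tag{4}$$
Let $L^*$ be the maximum of $L_G(\tau^\sigma)$ over the signs $\sigma$ with $D^\sigma<n$, and set $L^*=0$ if there is no such sign.

**Step 2: the cost of adaptivity.** When $0\le U-1\le n/2$, we have $n/D\le1+2\cdot\mathbf 1\{D<n\}(U-1)/n$. Reading $V/T$ as $0$ when $V=0$, it follows that
$$\mathrm{FDP}\le\frac{\alpha V}{nT}+\frac{2\alpha V(U-1)}{n^2T}\mathbf 1\{D<n,\,G\le g_0\}+\mathbf 1\{U-1>n/2\}+\mathbf 1\{G>g_0\}.$$
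Markov's inequality gives
$$\mathbb P(U-1>n/2)\le4\,\mathbb E[U(U-1)]/n^2\le4C(\alpha).$$
The product $V(U-1)$ counts the ordered pairs of distinct nulls $(i,j)$ with $p_i\le T$ and $p_j\le\alpha$. By exchangeability of the nulls, Lemma 3 and Step 1,
$$\mathrm{FDR}\le\alpha\,\mathbb E[L_G(\tau)]+2\alpha\,\mathbb E[uL^*;\,G\le g_0]+5C(\alpha).$$

On $\{G<0\}$, we have $u\le\alpha$ and $L^*\le1$. On $\{\tau^+=\alpha\}$, we have $L^*\le u/\alpha$. Each of these events contributes at most $2C(\alpha)$ to the middle term. With $\mathcal E=\{0\le G\le g_0,\ \tau^+<\alpha\}$, we conclude that
$$\mathrm{FDR}\le\alpha\,\mathbb E[L_G(\tau)]+2\alpha\,\mathbb E[uL^*;\,\mathcal E]+9C(\alpha).\tag{5}$$

**Step 3: pivotal nulls.** The derivative $Q_t'(x)$ is $\rho$ times the sum, over $j\ge2$, of the derivatives of $\mathbb P(\tau\ge t\mid X_1=x)$ under a shift of $X_j$ alone. Each summand is nonnegative, and the $n-1$ summands belonging to nulls are equal. We bound them through pivotal events, as in the Margulis–Russo formula.

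Suppose that $\tau^-<t\le\tau^+$. By Step 1, $\tau\ge t$ then holds exactly when $X_2\ge z_{\tau^+}$. Given $Z$, the variables $X_1$ and $X_2$ are independent with density $f_G$. Fatou's lemma and Bayes' formula therefore give
$$Q_t'(x)\ge\rho(n-1)\,\mathbb E\Big[\mathbf 1\{\tau^-<t\le\tau^+\}\,f_G(z_{\tau^+})\,\frac{f_G(x)}{\phi(x)}\Big].$$
Inserting this in (3) yields
$$1-\mathbb E[L_G(\tau)]\ge\rho(n-1)\,\mathbb E\Big[\int_{\tau^-}^{\tau^+}\frac{f_G(z_{\tau^+})}{t^2}\int_{z_t}^\infty\frac{f_G(x)}{\eta(x)}\,dx\,dt;\ \mathcal E\Big].\tag{6}$$

On $\mathcal E$, for $t\le\tau^+$, we have $z_t\ge z_{\tau^+}\ge\sqrt\rho\,G$ and $z_t-\sqrt\rho\,G\ge(1-b)z_t$. Using $\eta(y)\ge y$,
$$f_G(z_{\tau^+})\ge f_G(z_t)\ge c\,z_tF_G(t).$$
Also $\bar\Phi(y+v)\le \exp(-v^2/2)\,\bar\Phi(y)$ for $y,v\ge0$. Since $z_t\ge2$, at least half of the mass of $f_G$ on $[z_t,\infty)$ lies in $[z_t,2z_t]$, where $\eta\le3z_t$. The inner integral in (6) is thus at least $F_G(t)/(6z_t)$. Hence
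$$1-\mathbb E[L_G(\tau)]\ge c\,(n-1)\,\mathbb E\Big[\int_{\tau^-}^{\tau^+}L_G(t)^2\,dt;\ \mathcal E\Big].\tag{7}$$

**Step 4: comparing the two effects.** Work on $\mathcal E\cap\{L^*>0\}$, and let $\sigma$ be a sign attaining $L^*$. Put $w=a/(n-1)$. Since $D^+\le D^\sigma\le n-1$, (4) gives $\tau^\sigma\ge w$ and $\tau^+-\tau^-\ge w$. So $[\tau^-,\tau^+]\cap[\tau^\sigma/2,2\tau^\sigma]$ contains an interval of length $w/2$.

For $0\le G\le g_0$, the derivative (2) lies in $[0,K]$ throughout $(0,\alpha]$. Hence $L_G\ge cL^*$ on that interval, and (7) gives
$$1-\mathbb E[L_G(\tau)]\ge c'\alpha\,\mathbb E[(L^*)^2;\,\mathcal E].$$
Substituting in (5) and completing the square,
$$\mathrm{FDR}\le\alpha+\mathbb E\big[2u\,\alpha L^*-c'(\alpha L^*)^2;\,\mathcal E\big]+9C(\alpha)\le\alpha+(1/c'+9)\,C(\alpha).$$
No constant depends on $m$ or $\mu$. ∎

### A.4 Proof of Theorem 2

Put $\ell=\sqrt{2\log(1/\alpha)}$, so that $z_\lambda=(\sqrt\kappa+o(1))\ell$. Let $u_g=F_g(\lambda)$ and $M_g=\sup_{t\le\lambda}L_g(t)$. For $g\le0$ we have $M_g\le1$ and $u_g\le1/2$. For every $g$,
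$$\frac{f_g(x)}{\phi(x)}=\frac1{\sqrt{1-\rho}}\exp\Big\{\frac{g^2}2-\frac{(g-\sqrt\rho\,x)^2}{2(1-\rho)}\Big\},$$
and therefore $\phi(g)M_g\le K$.

Assume $n\ge1$, with $H_1$ true. Let $W_0$ count the null $p$-values other than $p_1$ that exceed $\lambda$. Given $G$, it is binomial with parameters $n-1$ and $1-u_G$. Thus $n/(W_0+1)\ge1$ and $\mathbb E[n/(W_0+1)\mid G]\le1/(1-u_G)$. Lemma 3 and the bound $T\le\alpha R/(W+1)$ give
$$\mathbb E[\mathrm{FDP}\mid G]\le\alpha\,\mathbb E\Big[\frac{nL_G(\tau)}{W_0+1}\,\Big|\,G\Big]\le\alpha\,\mathbb E[L_G(\tau)\mid G]+\frac{\alpha M_Gu_G}{1-u_G}.$$
Fix $x>0$. Use this bound on $\{G\le x\ell\}$ and $\mathrm{FDP}\le1$ elsewhere. By Lemma 4 and the monotonicity of $u_g$,
$$\mathrm{FDR}^*(\alpha,\rho)\le\alpha+\bar\Phi(x\ell)+K\alpha(1+x\ell)\frac{u_{x\ell}}{1-u_{x\ell}}.\tag{8}$$

**The case $\kappa>\rho$.** Choose $x\in(1,\sqrt{\kappa/\rho})$. Then $\bar\Phi(x\ell)=o(\alpha)$, and $u_{x\ell}$ is bounded by a positive power of $\alpha$. Part 2 follows from (8).

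**The case $\kappa<\rho$.** For $x>\sqrt{\kappa/\rho}$, define
$$q(x)=x^2+\frac{(\sqrt\rho\,x-\sqrt\kappa)^2}{1-\rho}=\kappa+\frac{(x-\sqrt{\rho\kappa})^2}{1-\rho}.$$
This function is strictly increasing, and $1-u_{x\ell}=\alpha^{q(x)-x^2+o(1)}$. The assumption $\kappa<\rho$ gives $\sqrt{\kappa/\rho}<\sqrt\beta<1$, and direct substitution gives $q(\sqrt\beta)=1$. Taking $x=\sqrt\beta$ in (8) yields $\mathrm{FDR}^*\le\alpha^{\beta+o(1)}$.

For the lower bound, take $s=0$ and fix $x>\sqrt\beta$. Define $t$ by $z_t=x\ell/\sqrt\rho$. For small $\alpha$ we have $t\le\lambda$, and $L_{x\ell}(t)=\alpha^{-x^2+o(1)}$. Hence
$$\frac{\alpha(1-\lambda)L_{x\ell}(t)}{1-u_{x\ell}}=\alpha^{1-q(x)+o(1)}\to\infty.$$
So $t$ is admissible at $g=x\ell$, and by monotonicity at every larger $g$. Lemma 1 gives $\mathrm{FDR}^*\ge\bar\Phi(x\ell)=\alpha^{x^2+o(1)}$, along configurations with no signals. Letting $x\downarrow\sqrt\beta$ completes the proof. ∎

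### A.5 Proof of Theorem 3

Let $s=t(1-\alpha)/\alpha$. With $v=\sqrt\rho\,g$, write
$$F(u;v,\rho)=\bar\Phi\Big(\frac{z_u-v}{\sqrt{1-\rho}}\Big),\qquad L=\frac Fu,\qquad\pi(v,\rho)=\frac{1-F(\lambda;v,\rho)}{1-\lambda}.$$
These functions are smooth near $(u,v,\rho)=(t,0,0)$. At that point, $\alpha\{s+F(u;v,\rho)\}-u\,\pi(v,\rho)$ vanishes and has $u$-derivative $\alpha-1<0$. By the implicit function theorem, it has a smooth root $u=\xi(v,\rho)<\lambda$ on a compact neighborhood $|v|\le v_0$, $|\rho|\le\rho_0$. On this neighborhood, $\xi-\epsilon$ is admissible for all small $\epsilon>0$.

At the root, $h(F)=\alpha J$, where $J(v,\rho)=L(\xi;v,\rho)/\pi$. Apply Lemma 1, let $\epsilon\downarrow0$, and expand $J$ around $J(0,0)=1$. This gives
$$\mathrm{FDR}^*(\alpha,\rho)\ge\alpha\,\mathbb E\big[J(\sqrt\rho\,G,\rho);\,|\sqrt\rho\,G|\le v_0\big]=\alpha\{1+\rho\,\mathcal DJ+o(\rho)\},$$
where $\mathcal D=\partial_\rho+\tfrac12\partial_v^2$ is evaluated at $(0,0)$.

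It remains to compute $\mathcal DJ$. For fixed $u$, at $(v,\rho)=(0,0)$,
$$F=u,\qquad F_v=\phi(z_u),\qquad F_{vv}=z_u\phi(z_u),\qquad F_\rho=-\tfrac12z_u\phi(z_u).$$
Thus $\mathcal DL=0$ for fixed $u$, $\mathcal D\pi=0$, and $L_u=L_{uu}=0$. At $u=t$ we also have
$$L_v=e,\qquad L_{uv}=\frac{z_t-e}t,\qquad\pi_v=-k,\qquad\xi_v=\frac{t(k+\alpha e)}{1-\alpha},$$
where the last formula comes from differentiating the equation for $\xi$. The chain and product rules now give
$$\mathcal DJ=L_{uv}\,\xi_v+k^2+ek,$$
which is the right side of (1).

As $t\downarrow0$, we have $e\to\infty$ and $e(e-z_t)\to1$. The right side of (1) therefore tends to $+\infty$. ∎
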